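\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}{\{ #1 \}}}
\DeclareMathOperator{\Geo}{Geo}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Infinite cycles in $\mathbf p$-biased permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample repeatedly from a distribution $\mathbf p$ on the positive integers and list the distinct values in the order they are found. For every non-increasing $\mathbf p$ we decide whether the resulting permutation has an infinite cycle. Let $s(t)$ be the expected number of values seen exactly once in a sample of Poisson($t$) size. If $\int_1^\infty dt/(t\,s(t))$ diverges, then all cycles are finite. If it converges, then there are infinitely many infinite cycles, however the weights are ordered. For tails proportional to $e^{-k^\alpha}$, infinite cycles occur exactly when $\alpha<1/2$. For the geometric distribution with small parameter $p$, the cycle through $1$ reaches a distance of order $p^{-2}$, although the first block is exponentially large in $1/p$.
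\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent samples from a distribution $\mathbf p=(p_1,p_2,\ldots)$ that charges every positive integer. Deleting all repetitions from $\mathbf X=(X_1,X_2,\ldots)$ leaves a sequence $(\Pi_1,\Pi_2,\ldots)$, and the bijection $i\mapsto\Pi_i$ is the \emph{$\mathbf p$-biased permutation}. For instance, $\mathbf X=(3,3,4,1,4,2,\ldots)$ gives
\begin{center}
\begin{tabular}{cccccc}
$i$ & 1 & 2 & 3 & 4 & $\cdots$\\
$\Pi_i$ & 3 & 4 & 1 & 2 & $\cdots$
\end{tabular}
\end{center}
so that $(1\,3)$ and $(2\,4)$ are cycles of $\Pi$. Write $[n]=\{1,\ldots,n\}$. The \emph{first block} is $[K]$, where $K$ is the least $n$ with $\Pi([n])=[n]$. Here $K=4$.

We use the \emph{rainstick} picture of Cristali et al.\ \cite{rain}. The $n$th raindrop lands on site $X_n$, a site is dry until it is first hit, and $\Pi$ records the order in which sites become wet. This is also the infinite occupancy scheme of \cite{karlin,GHP}.

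Pitman and Tang \cite{PT} single out as the basic question about a random permutation of a countable set whether all of its cycles are finite. Blocks are their tool for answering it, since a permutation that preserves $[n]$ for infinitely many $n$ has no infinite cycle. This works for the geometric distribution $\Geo(p)$, given by $p_j=p(1-p)^{j-1}$, and for a class of stick-breaking distributions. The results of \cite{rain} show where the method stops. For $\Geo(p)$ one has $p\log K\to b\approx1.15$ in probability as $p\to0$, and for every stretched exponential tail $K$ is infinite with positive probability. An infinite block need not contain an infinite cycle, so the question was left undecided for such tails. In this paper we answer it for all non-increasing $\mathbf p$.

A heuristic suggests that cycles close far more easily than blocks. Suppose $\Pi$ moves points by about $W$. A block can end only where none of the roughly $W$ expected crossings is present. A cycle closes as soon as its forward and backward halves meet, which should happen with probability about $1/W$ in each stretch of length $W$. Cycles should therefore extend over a distance $W^2$, and escape to infinity if $W$ grows sufficiently faster than the square root of the position.

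The scale $W^2$ was established for Mallows permutations by Gladkich and Peled \cite{GP}. It was conjectured for a family of spatial permutations by Fyodorov and Muirhead \cite{FM}. Zhong \cite{zhong} proved one case by resampling, and Drogin and Hern\'andez \cite{DH} proved an upper bound of $W^3$ for the whole family. These models have a fixed width $W$. A general $\mathbf p$ has no such parameter, and its displacements can grow and collapse abruptly.

The finite version of $\Pi$ is the Luce model, or the stationary law of the Tsetlin library. Its cycle structure heads a list of questions of Chatterjee, Diaconis and Kim \cite{CDK}. Its permuton and local limits are found in \cite{BCD}, and size-biased orders of infinite sets are studied in \cite{gnedin}. We know of no earlier criterion for infinite cycles.

\subsection*{Overview of results}
Let the drops fall at the times of a rate one Poisson process. Call a site a \emph{singleton} at time $t$ if it has received exactly one drop by then. The expected numbers of wet sites and of singletons are
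\[
\Phi(t)=\sum_j(1-e^{-p_jt}),\qquad s(t)=t\Phi'(t)=\sum_j p_jt\,e^{-p_jt}.
\]
Define $t_n$ by $\Phi(t_n)=n$. Our results are governed by the \emph{resistance}
\[
R(t,u)=\int_t^u\frac{dx}{x\,s(x)},\qquad R(t)=R(t,\infty).
\]
The first theorem makes no assumption on the order of the weights.

\begin{thm}\label{thm:inf}
If $R(1)<\infty$, then $\Pi$ almost surely has infinitely many infinite cycles. Moreover,
\[
\P[\text{the cycle through $n$ is finite}]\le 10R(t_n)\to0\quad\text{as } n\to\infty.
\]
\end{thm}

The idea is that the singletons at a given time can be permuted among themselves without changing the law of the rain, however different their weights are. We do this each time the elapsed time doubles. Consecutive sets of singletons overlap, and a cycle that meets one of them misses the next with probability at most the reciprocal of the overlap. These probabilities add up to a multiple of $R$.

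Only the singletons are used in this argument, yet the condition it gives is exact.

\begin{thm}\label{thm:fin}
If $p_1\ge p_2\ge\cdots$ and $R(1)=\infty$, then almost surely every cycle of $\Pi$ is finite.
\end{thm}

\noindent
Thus, for any $\mathbf p$, the condition $R(1)<\infty$ holds if and only if the decreasing rearrangement of $\mathbf p$ produces infinite cycles, and then every rearrangement does. Some assumption on the order is needed in Theorem \ref{thm:fin}. If $\pi$ is any permutation and $p_{\pi(i)}$ is proportional to $e^{-i^2}$, then $s$ is bounded. But $\Pi$ agrees with $\pi$ outside a finite set by the Borel--Cantelli lemma, so it has as many infinite cycles as $\pi$.

Theorem \ref{thm:fin} is the harder half. As in \cite{GP}, we reveal $\Pi_1,\ldots,\Pi_n$ and look at the unfinished cycles. We close one by redirecting an edge, in the spirit of the uncrossing map of \cite{DH}. The difficulty, which costs a factor $W$ in \cite{DH}, is to bound the total weight of the ways of undoing this operation. We find that this weight is itself computed by a second redirection, which bounds its mean without any information on the shape of the cycle. This is why no regularity of $\mathbf p$ is required.

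The two arguments also match quantitatively. Let $I_n$ be the number of infinite cycles that meet $[n]$.

\begin{thm}\label{thm:count}
There are absolute constants $c,C>0$ such that, for every non-increasing $\mathbf p$ and every $n$ with $R(t_n)\le1/80$,
\[
\frac{c}{R(t_n)}\le \E I_n\le\frac{C}{R(t_n)}.
\]
\end{thm}

The test is simpler when the hazard rate $h_j=p_j/(p_j+p_{j+1}+\cdots)$ is monotone.

\begin{thm}\label{thm:hazard}
If $h_1\ge h_2\ge\cdots$, then all cycles are almost surely finite if and only if $\sum_jh_j^2=\infty$. In particular, if $\P[X_1\ge k]=e^{1-k^\alpha}$ with $0<\alpha<1$, then infinite cycles exist if and only if $\alpha<1/2$, and in that case $\E I_n\asymp n^{1-2\alpha}$.
\end{thm}

\noindent
So for $1/2\le\alpha<1$ the first block can be infinite \cite{rain} while all cycles are finite. Finally, we confirm the heuristic for $\Geo(p)$, where $W=1/p$.

\begin{thm}\label{thm:geo}
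Let $M$ be the largest element of the cycle through $1$ in a $\Geo(p)$-biased permutation. There is an absolute constant $c>0$ such that for all $x>0$,
\[
\limsup_{p\to0}\P[p^2M\le x]\le18x,\qquad \limsup_{p\to0}\P[p^2M>x]\le\frac1{e^{cx}-1}.
\]
\end{thm}

\section{Proofs}

The sites receive drops according to independent Poisson processes with rates $p_j$. Let $T_j<U_j$ be the times of the first two drops on $j$, and let $\tau_n=T_{\Pi_n}$ be the time at which the number of wet sites reaches $n$. The letters $c,C$ denote positive absolute constants that may change from line to line. Since $s(t)/t=\Phi'(t)$ decreases,
\begin{equation}\label{eq:s}
s(u)\le\frac ut\,s(t)\ \text{ for } u\ge t,\qquad R(t,2t)\ge\frac1{2s(t)},\qquad R(t)\ge\frac1{s(t)}.
\end{equation}

The \emph{forward orbit} of $i$ under a permutation $\pi$ is the sequence $\pi(i),\pi^2(i),\ldots$. For $m\le n$, let $Z(m,n)$ be the number of $i\in[m]$ whose forward orbit under $\Pi$ leaves $[n]$ before it enters $[m]$. An infinite cycle that meets $[m]$ has exactly one last point there, so
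\[
Z(m,n)\downarrow I_m\quad\text{as } n\to\infty.
\]
Let $\kappa_l=\#\{i\le l:\Pi_i>l\}$, which is also the number of dry sites in $[l]$ at time $\tau_l$. The pieces of orbit counted by $Z(m,n)$ are disjoint, and each must step out of $[l]$. Hence
\begin{equation}\label{eq:cut}
Z(m,n)\le\kappa_l\quad\text{for } m\le l\le n.
\end{equation}

\begin{lemma}\label{lem:01}
The number of infinite cycles of $\Pi$ is almost surely constant.
\end{lemma}

\begin{proof}
Changing finitely many $T_j$ changes finitely many $\Pi_i$. Suppose two permutations agree outside a finite set. Each infinite cycle of one contains a forward orbit that avoids this set, and this is also a forward orbit of the other. This matches their infinite cycles bijectively, so Kolmogorov's zero--one law applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}\label{sec:inf}

Fix $m\ge1$. Let $u_0$ be either $\tau_m$ or a positive constant, and put $u_k=2^ku_0$. Define
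\[
A_k=\{j:T_j\le u_k<U_j\},\qquad B_k=A_k\cap A_{k+1},\qquad \Lambda_k=\sum_{l=0}^{k-1}\frac1{1+|B_l|}.
\]
Thus $A_k$ is the set of singletons at time $u_k$. Given the rain, let $g_0,g_1,\ldots$ be independent, with $g_k$ a uniform permutation of $A_k$ that fixes all other sites. Set $\Pi^{(0)}=\Pi$ and $\Pi^{(k+1)}=g_k\circ\Pi^{(k)}$.

\begin{lemma}\label{lem:shuffle}
Each $\Pi^{(k)}$ has the same law as $\Pi$.
\end{lemma}

\begin{proof}
Condition on the times at which drops fall, and let $N_k$ be the number of drops up to time $u_k$. The event $\{N_k=N\}$ depends only on which of $X_1,\ldots,X_N$ are equal. Let the $k$th \emph{shuffle} permute uniformly the values that occur exactly once in $X_1,\ldots,X_{N_k}$, and leave all other terms of $\mathbf X$ alone. It changes neither $N_k$, nor the set of these values, nor the product $p_{X_1}\cdots p_{X_{N_k}}$. So it preserves the law of $\mathbf X$.

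The shuffle also preserves all the times $\tau_i$, and the number of drops on each site at each time $t\ge u_k$. Hence $u_l$ and $A_l$ are unchanged for $l\ge k$. Its effect on the permutation is composition on the left with a uniform permutation of $A_k$. Performing shuffles $0,\ldots,k-1$ in turn therefore produces $\Pi^{(k)}$.
\end{proof}

Let $S\subset[m]$ be a set, determined by the rain, with $\Pi(S)\subset A_0$. Say that $i\in S$ is \emph{trapped at stage $k$} if its forward orbit under $\Pi^{(k)}$ enters $S$, and does so strictly before any visit to $A_k$. No point is trapped at stage $0$.

\begin{lemma}\label{lem:trap}
Given the rain, each $i\in S$ is trapped at stage $k$ with probability at most $|S|\Lambda_k$.
\end{lemma}

\begin{proof}
Condition also on $g_0,\ldots,g_{l-1}$, write $\pi=\Pi^{(l)}$, and suppose $i$ is not trapped at stage $l$. It suffices to show that $i$ is trapped at stage $l+1$ with probability at most $|S|/(1+|B_l|)$.

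For $a\in A_l$, the \emph{segment} of $a$ is the sequence $a,\pi(a),\pi^2(a),\ldots$, stopped just before it returns to $A_l$ if it ever does. Different segments are disjoint. So the set $F$ of $a\in A_l\setminus B_l$ whose segment meets $S$ has at most $|S|$ elements.

Follow the forward orbit of $i$ under $g_l\circ\pi$ until it enters $S$. It agrees with the orbit under $\pi$ until that orbit is about to enter $A_l$, and by assumption it avoids $S$ until then. Afterwards it runs through a succession of segments. Their starting points are values of $g_l$ at distinct arguments, so they are drawn uniformly without replacement from $A_l$. Since $B_l\subset A_{l+1}$, the point $i$ can be trapped only if an element of $F$ is drawn before any element of $B_l$. This is impossible if $F$ is empty, and otherwise has probability at most $|F|/(|F|+|B_l|)\le|S|/(1+|B_l|)$.
\end{proof}

We record two consequences, for $n\ge m$. If $A_k\cap[n]=\emptyset$, then the forward orbit under $\Pi^{(k)}$ of an untrapped $i$ leaves $[n]$ before it enters $S$. The last point of $[m]$ on this path, possibly $i$ itself, is counted by the version of $Z(m,n)$ for $\Pi^{(k)}$. Different $i$ give different points. By the two lemmas,
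\begin{equation}\label{eq:many}
\E Z(m,n)\ge\E\big[\,|S|-|S|^2\Lambda_k\,;\,A_k\cap[n]=\emptyset\,\big].
\end{equation}
Similarly, taking $S=\{m\}$ when $\Pi_m\in A_0$ and $S=\emptyset$ otherwise,
\begin{equation}\label{eq:one}
\P[\text{the cycle through $m$ lies in $[n]$}]\le\P[\Pi_m\notin A_0]+\P[A_k\cap[n]\ne\emptyset]+\E\min(1,\Lambda_k).
\end{equation}
To estimate $\Lambda_k$ we use that a sum $\xi$ of independent indicators satisfies
\begin{equation}\label{eq:recip}
\E\frac1{1+\xi}=\int_0^1\E x^\xi\,dx\le\int_0^1e^{-(1-x)\E\xi}\,dx\le\frac1{\E\xi}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Take $u_0=\tau_m$, so that $\Pi_m\in A_0$, and let $\Lambda=\lim_k\Lambda_k$. The number of wet sites at time $t_m/2$ has mean $m-V$ and variance $V$, where $V=\Phi(t_m)-\Phi(t_m/2)\ge s(t_m)/2$. By Chebyshev's inequality and \eqref{eq:s},
\begin{equation}\label{eq:early}
\P[\tau_m<t_m/2]\le1/V\le2R(t_m).
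\end{equation}

Put $v_l=2^{l-1}t_m$ for $l\ge0$. If $\tau_m\ge t_m/2$, then the $u_k$ lie in different intervals $[v_l,2v_l)$. When $u_k\in[v_l,2v_l)$, the set $B_k$ contains $\{j:T_j\le v_l,\ U_j>4v_l\}$, whose expected size is $s(4v_l)/4$. So \eqref{eq:recip} and \eqref{eq:s} give
\begin{equation}\label{eq:Lambda}
\E[\Lambda;\,\tau_m\ge t_m/2]\le\sum_{l\ge0}\frac4{s(4v_l)}\le8R(t_m).
\end{equation}
For fixed $n$ we have $A_k\cap[n]=\emptyset$ for all large $k$. Let $k\to\infty$ and then $n\to\infty$ in \eqref{eq:one}. This shows that the cycle through $m$ is finite with probability at most $10R(t_m)$.

Next, $\lfloor1/(2\Lambda)\rfloor\le(1+|B_0|)/2\le|A_0|$. So we may let $S$ consist of the $\lfloor1/(2\Lambda)\rfloor$ smallest elements of $\Pi^{-1}(A_0)\subset[m]$. The same limits in \eqref{eq:many} give $\E I_m\ge\E|S|/2$. Suppose $R(t_m)\le1/80$. By \eqref{eq:early}, \eqref{eq:Lambda} and Markov's inequality, $\Lambda\le40R(t_m)$ with probability at least $1/2$. On that event $|S|\ge1/(160R(t_m))$. Therefore
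\begin{equation}\label{eq:lower}
\E I_m\ge\frac1{640R(t_m)}.
\end{equation}
This tends to infinity with $m$, so the constant in Lemma \ref{lem:01} is infinite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}}

From now on $\mathbf p$ is non-increasing. We write
\[
\nu(t)=\#\{j:p_jt\ge1\},\qquad r_n=\sum_{j>n}p_j,\qquad \rho_n=\sum_{j>n}p_j\ind{T_j>\tau_n}.
\]
Everything that remains rests on the following bound.

\begin{prop}\label{prop:main}
Let $m<n$, and let $s_*$ be the minimum of $s$ on $[t_m,t_n]$. Then
\[
\E Z(m,n)\le\frac1{\exp(cR(t_m,t_n))-1}+Ce^{-cs_*}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Suppose first that $s(t)\to\infty$. Letting $n\to\infty$ in Proposition \ref{prop:main} gives $\E I_m\le C\exp(-c\inf_{t\ge t_m}s(t))$, which tends to $0$. Since $I_m$ is non-decreasing in $m$, all the $I_m$ vanish almost surely.

Otherwise $s$ is bounded along a sequence of times tending to infinity. The probability that the set of wet sites at time $t$ is exactly $[\nu(t)]$ equals
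\[
\prod_{p_jt\ge1}(1-e^{-p_jt})\prod_{p_jt<1}e^{-p_jt}\ge e^{-3s(t)},
\]
because $-\log(1-e^{-x})\le3xe^{-x}$ for $x\ge1$ and $x\le3xe^{-x}$ for $x<1$. So with positive probability $\Pi([n])=[n]$ for infinitely many $n$, in which case all cycles are finite. Lemma \ref{lem:01} completes the proof.
\end{proof}

We derive Proposition \ref{prop:main} from four lemmas, which are proved afterwards. The first is the heart of the argument. Let $\psi(x)=\log(1+1/x)$.

\begin{lemma}\label{lem:join}
Let $m\le l<n$ and $a,v\ge1$, and assume $r_n\le vp_n$. Let $G$ be the event that
\[
p_{n+1}\tau_n\le a,\qquad \kappa_n\le v,\qquad \rho_n\ge\tfrac12e^{-a}r_n,\qquad \tau_n\ge\tau_l+3/p_l.
\]
Put $z=\E Z(m,n)$ and $z'=\E Z(m,l)$. If $\E[Z(m,n);G^c]\le z/4$, then
\[
\psi(z)-\psi(z')\ge\frac1{576\,e^{2a}v}.
\]
\end{lemma}

For irregular $\mathbf p$, many levels $n$ are unsuitable for this lemma. The next two lemmas find suitable levels and show that they account for the resistance. Define
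\[
\mu(t)=\frac1{s(t)}\sum_j(p_jt)^2e^{-p_jt}=1-\frac{ts'(t)}{s(t)},
\]
and call $t$ \emph{balanced} if $1/2\le\mu(t)\le2$. Fix $D=10^4$.

\begin{lemma}\label{lem:level}
There are absolute constants $c_1,C_1>0$ with the following property. If $t$ is balanced and $s(t)\ge2$, then there is an integer $n=n(t)\ge1$ such that
\[
p_nt\ge\tfrac14,\qquad p_{n+1}t\le4,\qquad r_n\le220\,s(t)p_n,\qquad \Phi(t/D)<n<\Phi(Dt),
\]
and such that the event
\[
G(t)=\big\{t/D\le\tau_n\le Dt,\ \ \kappa_n\le220\,s(t),\ \ \rho_n\ge\tfrac12e^{-4D}r_n\big\}
\]
satisfies $\E[\kappa_n;G(t)^c]\le C_1e^{-c_1s(t)}$.
\end{lemma}

\begin{lemma}\label{lem:select}
For $0<t<u$ there are balanced times $\theta_1,\ldots,\theta_k\in[t,u]$, where possibly $k=0$, such that $\theta_{i+1}\ge2D^2\theta_i$ and
\[
R(t,u)\le C\Big(\frac1{s(t)}+\frac1{s(u)}+\sum_{i=1}^k\frac1{s(\theta_i)}\Big).
\]
\end{lemma}

The last lemma handles the boundary terms.

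\begin{lemma}\label{lem:neck}
If $t_m\le u\le t_n$, then $\E Z(m,n)\le6s(u)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $z=\E Z(m,n)$. If $s_*<2$, then $z\le12$ by Lemma \ref{lem:neck}. In this case, and also when $z\le8C_1e^{-c_1s_*}$, the term $Ce^{-cs_*}$ alone bounds $z$. So assume $s_*\ge2$ and $z>8C_1e^{-c_1s_*}$. It is enough to show that
\begin{equation}\label{eq:goal}
R(t_m,t_n)\le C\psi(z).
\end{equation}

By Lemma \ref{lem:neck}, $\psi(z)\ge1/(1+z)\ge1/(7s_*)$. Thus $1/s\le7\psi(z)$ throughout $[t_m,t_n]$, which proves \eqref{eq:goal} if $t_n\le D^2t_m$. If not, apply Lemma \ref{lem:select} to $[Dt_m,t_n/D]$. Use the bound $1/s\le7\psi(z)$ on the rest of $[t_m,t_n]$, at the two endpoints, and at $\theta_1$. We obtain
\begin{equation}\label{eq:sum}
R(t_m,t_n)\le C\psi(z)+C\sum_{i=2}^k\frac1{s(\theta_i)},
\end{equation}
and may assume $k\ge2$.

Let $n_i=n(\theta_i)$ and $z_i=\E Z(m,n_i)$. From $\Phi(\theta_i/D)<n_i<\Phi(D\theta_i)$ we get $m<n_1<\cdots<n_k<n$, so $z_i\ge z$. For $i\ge2$ we apply Lemma \ref{lem:join} to the levels $n_{i-1}<n_i$, with $a=4D$ and $v=220\,s(\theta_i)$. On $G(\theta_{i-1})\cap G(\theta_i)$,
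\[
\tau_{n_{i-1}}+3/p_{n_{i-1}}\le(D+12)\theta_{i-1}\le\theta_i/D\le\tau_{n_i},
\]
and the other three conditions defining $G$ hold as well. By \eqref{eq:cut},
\[
\E[Z(m,n_i);G^c]\le\E[\kappa_{n_{i-1}};G(\theta_{i-1})^c]+\E[\kappa_{n_i};G(\theta_i)^c]\le2C_1e^{-c_1s_*}\le z_i/4.
\]
Hence $\psi(z_i)-\psi(z_{i-1})\ge c/s(\theta_i)$. The sum in \eqref{eq:sum} is therefore at most $C\psi(z_k)\le C\psi(z)$, and \eqref{eq:goal} follows.
\end{proof}

We turn to the four lemmas.

\begin{proof}[Proof of Lemma \ref{lem:join}]
Write $Z=Z(m,n)$. We have $0<z\le z'$ and $\psi(z)-\psi(z')=\int_z^{z'}dx/(x(1+x))$. By \eqref{eq:cut}, $z\le\frac43\E[Z;G]\le2v$. If $z'\ge2z$, the integral is at least $1/(2+4z)\ge1/(10v)$, and we are done. So assume $z'<2z$. It then suffices to prove
\begin{equation}\label{eq:riccati}
z'-z\ge\frac{z(1+z)}{144\,e^{2a}v}.
\end{equation}

\emph{Step 1: redirecting an edge.} Let $\omega:[n]\to\mathbb N$ be injective. On the event that $\Pi_i=\omega_i$ for all $i\le n$, the times $\tau_1<\cdots<\tau_n$ have density
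\[
\prod_{i\le n}p_{\omega_i}e^{-p_{\omega_i}\tau_i}\prod_{j\notin\omega([n])}e^{-p_j\tau_n}=e^{-\tau_n}\prod_{i\le n}w(i,\omega_i),\qquad w(i,j):=p_je^{p_j(\tau_n-\tau_i)}.
\]
So the law $Q$ of $(\Pi_1,\ldots,\Pi_n)$ given $\tau_1,\ldots,\tau_n$ is proportional to $\prod_iw(i,\omega_i)$. We view $\omega$ as a directed graph with edges $i\to\omega_i$, and call a site dry if it is not in the range of $\omega$. The quantities $Z$, $Z(m,l)$, $\kappa_n$ and $\rho_n$ are functions of $\omega$. If $j$ is dry, let $\omega^{i,j}$ be obtained by replacing the edge $i\to\omega_i$ with $i\to j$. Then
\begin{equation}\label{eq:ratio}
Q(\omega^{i,j})=Q(\omega)\frac{w(i,j)}{w(i,\omega_i)}.
\end{equation}

We consider three kinds of directed paths in $\omega$.
\begin{itemize}
\item An \emph{outgoing strand} starts in $[m]$, ends outside $[n]$, and has all its other vertices in $(m,n]$.
\item An \emph{incoming strand} starts at a dry site of $[n]$ and ends at its first visit to $[m]$. It may be a single vertex.
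\item An \emph{excursion} has at least one edge, starts and ends in $[m]$, possibly at the same site, and has all its other vertices in $(m,n]$.
\end{itemize}
Each site of $[m]$ starts exactly one outgoing strand or excursion, and ends exactly one incoming strand or excursion. So there are $Z$ strands of each kind. Call a path \emph{high} if it has a vertex larger than $l$. The number of high excursions is $Z(m,l)-Z$. Define the \emph{length} of a path $\gamma$ by
\[
L(\gamma)=\sum_{\substack{i\to j\text{ in }\gamma\\ j\le n}}\frac1{w(i,j)},
\]
and let $\mathcal L$ be the total length of the $2Z$ strands.

\emph{Step 2: cutting strands bounds their length.} Since $w(i,j)\ge p_j$, equation \eqref{eq:ratio} gives
\[
Q(\omega)\frac{\rho_n(\omega)}{w(i,\omega_i)}\le\sum_{j>n,\ j\text{ dry}}Q(\omega^{i,j}).
\]
Sum this over all $\omega$ with $\kappa_n(\omega)\le v$, and over all edges $i\to\omega_i\le n$ of strands of $\omega$. We count how often a given $\omega'$ appears as $\omega^{i,j}$ on the right. The triple $(\omega,i,j)$ is determined by $\omega'$, $i$ and $\omega_i$.

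If the edge was on an outgoing strand, then in $\omega'$ the edge $i\to j$ is the last edge of an outgoing strand, and $\omega_i$ is a dry site of $[n]$. If it was on an incoming strand, then in $\omega'$ the site $\omega_i$ starts an incoming strand, and $i\to j$ is an edge leaving $[n]$. Each case leaves at most $Z(\omega')\kappa_n(\omega')$ possibilities. Also $\kappa_n(\omega')=\kappa_n(\omega)+1\le2v$. Averaging over $\tau_1,\ldots,\tau_n$, we get $\E[\rho_n\mathcal L;\kappa_n\le v]\le4vz$. Since $r_n\le2e^a\rho_n$ on $G$,
\begin{equation}\label{eq:green}
\E[r_n\mathcal L+vZ;\,G]\le9e^avz.
\end{equation}

\emph{Step 3: joining strands creates excursions.} Fix $\tau_1,\ldots,\tau_n$ with $p_{n+1}\tau_n\le a$, so that $w(i,j)\le e^ap_j$ for all $j>n$. Take a configuration $\omega$, an outgoing strand $\beta$ with last edge $i\to j$, and a high incoming strand $\gamma$. These strands share no edge, because following $\gamma$ backwards from the source of any of its edges never leads to $[m]$. Redirect $i\to j$ to the first vertex of $\gamma$. This gives a configuration $\omega'$ in which the two strands have become one high excursion $\eta$. The new edge has $w(i,\omega'_i)\ge p_n\ge r_n/v$, so
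\[
r_nL(\eta)\le r_nL(\beta)+r_nL(\gamma)+v.
\]
As $\omega=(\omega')^{i,j}$, equation \eqref{eq:ratio} yields
\[
\frac{Q(\omega)}{r_nL(\beta)+r_nL(\gamma)+v}\le e^a\,Q(\omega')\cdot\frac{p_j}{r_n}\cdot\frac{1/w(i,\omega'_i)}{L(\eta)}.
\]
The map $(\omega,\beta,\gamma)\mapsto(\omega',\eta,i,j)$ is injective. For fixed $(\omega',\eta)$, the last two factors sum to $1$ over $j>n$ and over the edges of $\eta$, respectively. So the sum of the left side over all triples is at most $e^a$ times the mean number of high excursions under $Q$. Averaging over the times,
\begin{equation}\label{eq:pairs}
\E\Big[\sum_{\beta,\gamma}\frac1{r_nL(\beta)+r_nL(\gamma)+v}\,;\,G\Big]\le e^a(z'-z).
\end{equation}

Let $Y$ be the number of high incoming strands on $G$, and let $Y=0$ off $G$. When $Y>0$, the sum in \eqref{eq:pairs} has $ZY$ terms, whose denominators add up to at most $Z(r_n\mathcal L+vZ)$. By the Cauchy--Schwarz inequality it is at least $ZY^2/(r_n\mathcal L+vZ)\ge Y^3/(r_n\mathcal L+vZ)$. Using Cauchy--Schwarz again, together with \eqref{eq:green},
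\begin{equation}\label{eq:Y}
z'-z\ge e^{-a}\,\E\Big[\frac{Y^3}{r_n\mathcal L+vZ}\,;\,Y>0\Big]\ge\frac{(\E Y^{3/2})^2}{9e^{2a}vz}.
\end{equation}

\emph{Step 4: most incoming strands are high.} An incoming strand that is not high is one of the $Z(m,l)$ incoming strands of $(\Pi_1,\ldots,\Pi_l)$, and its first vertex is still dry at time $\tau_n$. That vertex receives rain at rate at least $p_l$. By the strong Markov property at $\tau_l$, it is dry at time $\tau_l+3/p_l$ with probability at most $e^{-3}$. Therefore
\[
\E Y\ge\E[Z;G]-e^{-3}z'\ge\tfrac34z-2e^{-3}z\ge z/2.
\]
Since $Y$ is an integer, $\E Y^{3/2}\ge\E Y$, and Jensen's inequality gives $\E Y^{3/2}\ge(\E Y)^{3/2}$. Hence $(\E Y^{3/2})^2\ge z^2(1+z)/16$. Inserting this in \eqref{eq:Y} proves \eqref{eq:riccati}.
\end{proof}

For the next two proofs we need one more piece of notation. Given a level $l$, let $H_u$ be the number of dry sites in $[l]$ at time $u$, and let $J_u$ be the number of wet sites outside $[l]$. There are $l+J_u-H_u$ wet sites in all. Also $H$ decreases, $J$ increases, and both equal $\kappa_l$ at time $\tau_l$. So for every $u$,
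\begin{equation}\label{eq:HJ}
\{\tau_l\le u\}=\{H_u\le J_u\},\qquad \Phi(u)-l=\E J_u-\E H_u,\qquad \kappa_l\le H_u+J_u.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Write $x_j=p_jt$ and $s=s(t)$. The bounds $\mu(t)\le2$ and $\mu(t)\ge1/2$ give, respectively,
\begin{equation}\label{eq:bal}
\sum_{x_j>4}x_je^{-x_j}\le\frac s2,\qquad \sum_{x_j\ge1/4}x_j^2e^{-x_j}\ge\frac s4.
\end{equation}
Let $n$ be the least integer such that $x_{n+1}\le4$ and $\sum_{j\le n}x_j^2e^{-x_j}\ge s/16$. The number of $j$ with $x_j\ge1/4$ has both properties, so $n$ exists, $n\ge1$ and $x_n\ge1/4$.

We claim that $\sum_{j\le n}x_je^{-x_j}\le s/2$. If $x_n>4$, this follows from \eqref{eq:bal}. Otherwise the minimality of $n$ gives $\sum_{j<n}x_je^{-x_j}\le4\sum_{j<n}x_j^2e^{-x_j}\le s/4$, while $x_ne^{-x_n}\le1/e\le s/4$. From the claim and $x_{n+1}\le4$,
\[
\frac s2\le\sum_{j>n}x_je^{-x_j}\le tr_n\le e^4s\le55s.
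\]
In particular $r_n/p_n\le4tr_n\le220s$.

Define $H$ and $J$ at level $n$. Using $xe^{-x}\le1-e^{-x}\le x$ and $x^2e^{-x/2}\le3$, we find
\begin{align*}
\E H_t&\le4\sum_{j\le n}x_je^{-x_j}\le2s, & \E J_t&\le55s,\\
\E H_{Dt}&\le e^{-(D-1)/4}\,\E H_t\le s/8, & \E J_{Dt}&\ge\E J_t\ge s/2,\\
\E H_{t/D}&\ge\sum_{j\le n}e^{-x_j/2}\ge s/48, & \E J_{t/D}&\le55s/D\le s/100.
\end{align*}
By \eqref{eq:HJ}, $\Phi(t/D)<n<\Phi(Dt)$. All six variables are sums of independent indicators. So Chernoff's bounds and \eqref{eq:HJ} show that $t/D\le\tau_n\le Dt$ and $\kappa_n\le220s$, except with probability at most $Ce^{-cs}$.

When $\tau_n\le Dt$ we have $t\rho_n\ge\sum_{j>n}x_j\ind{T_j>Dt}$. This sum has independent terms in $[0,4]$, and its mean is at least $e^{-4D}tr_n\ge e^{-4D}s/2$. It is less than half its mean with probability at most $e^{-cs}$. Thus $\P[G(t)^c]\le Ce^{-cs}$. Finally, $\E\kappa_n^2\le\E(H_t+J_t)^2\le Cs^2$, and the Cauchy--Schwarz inequality gives the bound on $\E[\kappa_n;G(t)^c]$.
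\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neck}]
Let $l$ be the integer in $[m,n]$ closest to $\nu=\nu(u)$, and define $H$ and $J$ at level $l$. Comparing term by term, $\E H_u\le s(u)$ if $l\le\nu$, and $\E J_u\le e\,s(u)$ if $l\ge\nu$. If $l>\nu$, then $l=m\le\Phi(u)$, so $\E H_u\le\E J_u$ by \eqref{eq:HJ}. If $l<\nu$, then $l=n\ge\Phi(u)$, so $\E J_u\le\E H_u$. In every case, \eqref{eq:cut} and \eqref{eq:HJ} give $\E Z(m,n)\le\E\kappa_l\le2e\,s(u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
Put $f(y)=1/s(e^y)$, so that $R(t,u)=\int_{\log t}^{\log u}f$ and $f'(y)/f(y)=\mu(e^y)-1$. Call $y$ balanced if $e^y$ is. Consider an interval with no balanced point in its interior. By continuity, either $f'\ge f$ throughout or $f'\le-f/2$ throughout. So the integral of $f$ over it is at most twice the larger of the values at its endpoints.

Let $\lambda=2D^2$. Cut $[\log t,\log u]$ into closed cells of length $\log\lambda$, the last one possibly shorter. In each cell that contains a balanced point, mark the largest such point $y$, and let $y^-$ be the left end of the cell. By \eqref{eq:s}, $f\le\lambda f(y)$ on $[y^-,y]$. Removing all the intervals $[y^-,y]$ leaves finitely many intervals with no balanced interior point. Each of these starts at $\log t$ or at some $y$, and ends at $\log u$ or at some $y^-$. Therefore
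\[
R(t,u)\le\frac2{s(t)}+\frac2{s(u)}+(\lambda\log\lambda+2\lambda+2)\sum f(y),
\]
where the sum has one term for each marked cell. Keep the marks of the even cells or those of the odd cells, whichever contribute more. They are at least $\log\lambda$ apart, and we let the $\theta_i$ be their exponentials.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{proof}
The lower bound is \eqref{eq:lower}. Letting $n\to\infty$ in Proposition \ref{prop:main} gives $\E I_m\le1/(cR(t_m))+C$. This is the required upper bound when $R(t_m)\le1/80$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hazard}}

\begin{proof}
The weights $p_j=h_jr_{j-1}$ are non-increasing, so by Theorems \ref{thm:inf} and \ref{thm:fin} we must decide whether $R(1)$ is finite. Let $t\ge1/p_1$ and $\nu=\nu(t)$. For $j\le\nu$ and $x\in[r_j,r_{j-1}]$ we have $p_j\ge h_\nu x$. Hence
\[
\sum_{j\le\nu}p_jt\,e^{-p_jt}\le\int_0^\infty te^{-th_\nu x}\,dx=\frac1{h_\nu}.
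\]
Together with $p_{\nu+1}t<1\le p_\nu t$, this gives
\begin{equation}\label{eq:haz}
\frac{tr_\nu}e\le s(t)\le\frac1{h_\nu}+tr_\nu,\qquad \frac1{h_\nu}-1\le tr_\nu\le\frac1{h_{\nu+1}}.
\end{equation}
If $h_j$ does not tend to $0$, then $s$ is bounded, and both $R(1)$ and $\sum h_j^2$ are infinite. If $h_j\to0$, then $s(t)\asymp tr_{\nu(t)}$ for large $t$, and the first assertion follows from
\[
\int_{1/p_1}^\infty\frac{dt}{t^2r_{\nu(t)}}=\sum_{j\ge1}\frac{p_j-p_{j+1}}{r_j}=\sum_{j\ge1}\Big(\frac{h_j}{1-h_j}-h_{j+1}\Big)=h_1+\sum_{j\ge1}\frac{h_j^2}{1-h_j}.
\]

For the stretched exponential, $h_k=1-\exp(k^\alpha-(k+1)^\alpha)$ is decreasing and asymptotic to $\alpha k^{\alpha-1}$. It is square summable exactly when $\alpha<1/2$. Since $\nu(t)\sim(\log t)^{1/\alpha}$, the bounds \eqref{eq:haz} give $s(t)\asymp(\log t)^{1/\alpha-1}$. Integrating, $\Phi(t)\asymp(\log t)^{1/\alpha}$, and $R(t)\asymp(\log t)^{2-1/\alpha}$ when $\alpha<1/2$. Thus $R(t_n)\asymp n^{2\alpha-1}$, and Theorem \ref{thm:count} gives the order of $\E I_n$.
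\end{proof}

The sum $\sum h_j^2$ is not the right test for general non-increasing $\mathbf p$. Divide the sites into consecutive groups, the $k$th consisting of $L_k=2^{k^2}$ sites of weight $q_k$, where $q_k=L_{k+1}q_{k+1}$. Then $h_j\ge1/3$ at the last site of every group. However, for $1/q_k\le t\le1/q_{k+1}$ we have $s(t)\ge q_kt\max(L_ke^{-q_kt},e^{-1})$. So $R(1/q_k,1/q_{k+1})\le L_k^{-1/2}+2e/\log L_k$. This is summable, and there are infinite cycles.

\subsection{Proof of Theorem \ref{thm:geo}}

\begin{proof}
Assume $p\le1/2$, and let $n=\lfloor x/p^2\rfloor$. By \eqref{eq:haz}, $1/(2ep)\le s(t)\le2/p$ for $t\ge1/p$. For $t<1/p$ we have $s(t)\ge t/e$. So $1/s(t)\le6(p+1/t)$ for all $t$.

For the first bound, use \eqref{eq:one} with $m=1$ and $u_0=p^{-1/2}$, and with $k$ the least integer for which $u_k\ge n/p_n$. As $p\to0$,
\[
\P[\Pi_1\notin A_0]\le e^{-u_0}+pu_0\to0,\qquad \P[A_k\cap[n]\ne\emptyset]\le n^2e^{-n}\to0,\qquad kp\to\frac x{\log2}.
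\]
Since $\E|B_l|=s(u_{l+1})/2$, inequality \eqref{eq:recip} gives $\E\Lambda_k\le12(kp+1/u_0)$. This tends to $12x/\log2<18x$.

For the second bound, let $m=\lceil1/p\rceil$. As $\Phi(t)\le t$, we have $t_m\ge1/p$. Hence $s_*\ge1/(2ep)$, and
\[
R(t_m,t_n)=\int_{t_m}^{t_n}\frac{\Phi'(t)}{s(t)^2}\,dt\ge\frac{p^2(n-m)}4\to\frac x4.
\]
If $M>n$, then $Z(m,n)\ge1$. So the bound follows from Proposition \ref{prop:main}.
\end{proof}

\end{document}
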